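# Optimal many-body bound on the error of the single-channel model for spin-orbit coupled Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without mean-field theory, when the single-channel model describes a spin-orbit coupled Fermi gas near a Feshbach resonance. For any linear spin-orbit coupling, Zeeman field, scattering length and density, we prove that the exact ground-state energies per atom of the two-channel and single-channel models differ by at most $CR_*k_0^3$, in units $\hbar=2m=1$. Here $R_*\propto g^{-2}$ is the length set by the channel coupling $g$, $k_0$ is the largest momentum scale of the gas, and $C$ is an absolute constant, independent of the volume. For strong Rashba coupling $\lambda$ on resonance we prove a matching lower bound. In this regime the critical channel coupling, previously found numerically in mean-field theory, therefore scales as $\sqrt{\lambda/k_F}$ in the exact theory. We also bound the molecular fraction measured in optical molecular spectroscopy.

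## I. INTRODUCTION

Synthetic spin-orbit (SO) coupling has been available in degenerate gases of $^{40}$K and $^6$Li for over a decade [1]. Its best known effect on pairing is the rashbon, a two-body bound state that Rashba coupling produces even at negative scattering length [2]. This prediction, like most theory in the field, rests on the single-channel model, where a Feshbach resonance enters only through the scattering length $a$.

The two-channel model keeps the closed-channel molecules and their coupling $g$ to the atoms [3]. Without SO coupling, the two models are expected to agree at large $g$ [4]. Cui, Liu, Long and Hu [5] showed that Rashba coupling makes this agreement harder to reach. They solved the mean-field equations on resonance and plotted a critical coupling $g_c$ that grows with $\lambda$. Related studies treated narrow resonances, moving pairs and background scattering, at the two-body or mean-field level [6–8].

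A resonant gas has no small parameter that justifies mean-field theory, and less is known beyond it. Without SO coupling, Werner and Castin expressed the first-order range correction as an expectation value in the zero-range state [9], and Monte Carlo studies estimate it for finite systems [10]. Neither approach bounds the error at finite $g$ uniformly in the number of atoms. Stability and the thermodynamic limit of the zero-range model itself were proved only recently, by Goto [11].

In this paper we prove such a bound for the exact ground-state energies $E_1$ and $E_2$ of the single-channel and two-channel models:

$$
\frac{|E_2-E_1|}{Nk_0^2}\le C R_*k_0,\qquad k_0=\max\{k_F,\lambda,|a|^{-1},|\mathbf h|^{1/2}\}. \tag{1}
$$

Here $\mathbf h$ is a Zeeman field. We also show that the linear rate cannot be improved. We know of no earlier bound of this kind, even for $\lambda=0$.

Section II defines the models. Section III derives the short-distance properties of the exact single-channel ground state. Section IV uses them to prove Eq. (1) and its converse. Section V discusses the molecular fraction, and Sec. VI summarizes.

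## II. MODEL HAMILTONIAN

We set $\hbar=2m=1$ and use a large periodic box of volume $V$. The atomic Hamiltonian $H_{SO}$ is the sum over atoms of

$$
\mathbf p^2+\mathbf A\cdot\mathbf p+\mathbf h\cdot\boldsymbol\sigma,\qquad \mathbf A=\sum_{\alpha=x,y,z}\boldsymbol\lambda_\alpha\sigma_\alpha,\qquad \lambda=\max_\alpha|\boldsymbol\lambda_\alpha| .
$$

This includes Rashba coupling, $\lambda(p_x\sigma_x+p_y\sigma_y)$, and Raman coupling. With $\mathcal P=\psi_\downarrow\psi_\uparrow$ and the molecular field $b$, the two models are

$$
H_1=H_{SO}-U\!\int\!\mathcal P^\dagger\mathcal P,\qquad
H_2=H_{SO}+H_m+\int\!\left[2\nu\, b^\dagger b+g(b^\dagger\mathcal P+\text{H.c.})\right]. \tag{2}
$$

The molecular kinetic energy $H_m$ may have any dispersion between $0$ and $q^2/2$. This covers both physical molecules and the static ones of Ref. [5]. As in the results of Ref. [5], background scattering is omitted.

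Both models are defined on a lattice whose spacing is sent to zero, with

$$
\frac1U=\frac{2\nu}{g^2}=\int\!\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\mathbf k}}-\frac1{8\pi a},\qquad R_*=\frac{16\pi}{g^2}. \tag{3}
$$

They then have the same scattering length. We write $H_1(1/a)$ when this dependence matters.

Let $N$ count all atoms, two per molecule, and let $N_f$ count open-channel atoms. Completing the square in $b$ gives, for any $\mu$,

$$
H_2-\mu N\ \ge\ H_1(1/a+\mu R_*)-\mu N_f . \tag{4}
$$

In the zero-range limit the interactions become the usual contact conditions [9,12]. For two atoms at separation $r$, let $u(r)$ be the singlet $s$-wave component of $r$ times the wave function. Then $H_1(1/a)=H_1(0)-2\mathcal I/a$, where $\langle\mathcal I\rangle=\sum_{\rm pairs}\|u(0)\|^2$ is Tan's contact divided by $4\pi$. In the two-channel model, the amplitude for a molecule to replace the pair is $\sqrt{R_*}\,u(0)$. On states obeying this condition, $H_2=H_1+H_m$.

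We write $H[\psi]=\langle\psi|H|\psi\rangle$. Contact conditions are local, so the standard localization identities [13] hold:

$$
H[\psi]=\sum_\omega H[\chi_\omega\psi]-\langle\mathcal L\rangle_\psi,\qquad
(H-E)[F\Psi]=\langle|\nabla F|^2\rangle_\Psi . \tag{5}
$$

Here $\chi_\omega$ and $F$ are real Lipschitz functions of the positions, $\sum\chi_\omega^2=1$, $\mathcal L=\sum|\nabla\chi_\omega|^2$, and $H\Psi=E\Psi$.

We build partitions from independent random choices with position-dependent probabilities $\sin^2\alpha_j$ and $\cos^2\alpha_j$. If $\chi_\omega^2$ is the probability of the outcome $\omega$, then $\mathcal L=\sum_j|\nabla\alpha_j|^2$.

Finally, $E_1$ and $E_2$ are the lowest energies among density matrices with mean atom number $N=k_F^3V/3\pi^2$. From now on $k_0=1$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

## III. THEORY BEYOND MEAN FIELD

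We will turn the single-channel ground state into a two-channel trial state by adding a molecular component to each close pair. This requires two estimates, both uniform in $V$. A third atom must rarely be near such a pair (Lemma 5), and the pair must have nearly its two-body shape (Lemma 6).

### A. From two atoms to many

The first lemma is Goto's argument [11], based on Lieb's spin-reflection positivity [14], written for a general one-body operator.

**Lemma 1.** *Let spin-up atoms have the one-body Hamiltonian $t$ and spin-down atoms its complex conjugate, with contact attraction $U$. If the energy of one $\uparrow\downarrow$ pair is nonnegative, so is the energy of any number of atoms. For $t=t(\mathbf k)>0$, it suffices that $V^{-1}\sum_{\mathbf k}1/2t(\mathbf k)\le1/U$.*

*Proof.* On the lattice, a state is a matrix $X$ on the Fock space of one spin species. In lattice units,

$$
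H(X)=\hat tX+X\hat t-U\sum_xn_xXn_x .
$$

One of $(X^\dagger X)^{1/2}$ and $(XX^\dagger)^{1/2}$ has energy no higher than $X$ [11,14]. Hence there is a ground state $X\ge0$.

We next find a one-body matrix $f>0$ with $D\equiv tf+ft-U\,{\rm diag}f\ge0$. In the second case take $f=1/2t$. In the first, add an arbitrarily small constant to $t$ and take $f=\int_0^\infty e^{-sH_{\rm pair}}\mathbb 1\,ds$. This is positive by the Trotter formula, and gives $D=\mathbb 1$.

Let $\Gamma$ act as $f\otimes\cdots\otimes f$ in each sector. The anticommutation relations give $c_x\Gamma c_x^\dagger\le f_{xx}\Gamma$, and therefore

$$
H(\Gamma)\ge\sum_{xy}D_{xy}c_x^\dagger\Gamma c_y\ge0 .
$$

The ground-state energy is ${\rm Tr}[XH(\Gamma)]/{\rm Tr}[X\Gamma]\ge0$. The inequality persists at zero lattice spacing, as in Ref. [11]. ∎

Let $H_u$ be $H_1$ at $1/a=\lambda=\mathbf h=0$, and put $H_+=H_u+N$. We draw three consequences.

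*Relative bounds.* For $t=(\mathbf k+\mathbf q)^2+\kappa^2$, the criterion of Lemma 1 holds in a large box when $\kappa>\max(0,1/a)$. It thus controls any multiple of $\mathcal I$, or of a single term $\boldsymbol\lambda_\alpha\cdot\mathbf p\,\sigma_\alpha$. Adding these bounds gives, for $|1/a|\le2$ and $0<\epsilon\le1$,

$$
H_+\ge N/2,\qquad \mathcal I\le CH_+,\qquad \pm(H_1-H_u)\le\epsilon H_++CN/\epsilon . \tag{6}
$$

*High momenta.* Let $\Pi$ project on $|\mathbf k|<\kappa$, with $\kappa\ge1$, and take $t=k^2-c\kappa^2(3/4-\Pi)$. In $\int d^3k\,(1/t-1/k^2)$, low momenta contribute a negative term of order $\sqrt c\,\kappa$, and high momenta a positive term of order $c\kappa$. For small $c$ the criterion holds. In particular, for two atoms,

$$
H_u\ge c\kappa^2(1/2-\Pi_1). \tag{7}
$$

*Small clusters.* Let $2\tau_n$ be the lowest energy of $n$ atoms in free space with Hamiltonian $H_u+\sum x_i^2$. We claim that $\tau_n>4$ for all $n\ge3$.

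The known values are $\tau_2=2$ and $\tau_3=4.27\ldots$ [15]. Lemma 1 with $t=p^2+x^2-2$ gives $\tau_n\ge n$, which settles $n\ge5$.

For $n=4$, subtract $\epsilon(1-\frac74\Pi_0)$ from $t$, where $\Pi_0$ projects on the lowest oscillator orbital. The two-atom ground state is nondegenerate, with relative wave function proportional to $e^{-r^2/4}/r$. Its squared overlap with the noninteracting ground state is $2/\pi>4/7$, so its energy rises for small $\epsilon>0$. At most two atoms occupy $\Pi_0$, so Lemma 1 gives $2\tau_4\ge8+\epsilon/2$.

By hyperspherical separability [16], the same numbers are the constants in a Hardy inequality. For $n$ atoms and any point $\mathbf y$,

$$
H_u\ge\frac{(\tau_n-1)^2}{\sum_i|\mathbf x_i-\mathbf y|^2}. \tag{8}
$$

### B. Energy cost of crowding

Let $D_n(\mathbf x)$ be the distance from $\mathbf x$ to the $n$th nearest atom, counting an atom at $\mathbf x$ itself. Let $M_n(\rho)$ be the number of atoms with $D_n(\mathbf x_i)<\rho$. The next bound is a zero-range relative of the nearest-neighbor inequality of Lieb and Yau [17].

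**Lemma 2.** *There is an absolute constant $n_0$ such that $M_{n_0}(\rho)/\rho^2\le CH_+$ for all $\rho$.*

*Proof.* For $\rho\ge1$ this follows from Eq. (6). For $\rho<1$, fix a large $n$ and a cubic grid of spacing $\rho$. Select each grid point $\mathbf y$ at random, with certainty if $D_n(\mathbf y)\le2\rho$ and never if $D_n(\mathbf y)\ge3\rho$. A point with $D_n(\mathbf y)<3\rho$ has $n$ nearby atoms that are counted in $M_n(6\rho)$. Hence $\mathcal L\le CM_n(6\rho)/n\rho^2$.

Given the selected set $\mathcal Y$, let $\theta=\cos\vartheta$ equal 1 within $3\rho$ of $\mathcal Y$ and 0 beyond $4\rho$, with $|\nabla\vartheta|\le C/\rho$. For two atoms, localize Eq. (7) in $\mathbf x_1$ and average with the same inequality for $\mathbf x_2$. This gives $H_+\ge w_1+w_2$, where

$$
2w=c\kappa^2\theta(1/2-\Pi)\theta-|\nabla\vartheta|^2 .
$$

By Lemma 1, $H_+\ge\sum_iw_i$ for any number of atoms. On states supported where $\mathcal Y$ can be selected, the terms of this sum obey three estimates.

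- The sum $\sum_i\theta(\mathbf x_i)^2$ is at least $cn|\mathcal Y|$, and also at least $M_n(\rho)$.
- By the Pauli principle, $\sum_i(\theta\Pi\theta)_i\le2\,{\rm Tr}\,\theta\Pi\theta\le C\kappa^3\rho^3|\mathcal Y|$.
- An atom with $\nabla\vartheta\ne0$ lies within $\rho$ of an unselected grid point near $\mathcal Y$. There are at most $Cn|\mathcal Y|$ such atoms.

Take $\kappa$ to be a small multiple of $n^{1/3}/\rho$. For large $n$ we obtain $\sum_iw_i\ge cn^{2/3}M_n(\rho)/\rho^2$. Equation (5) then gives, for a sufficiently large $n=n_0$,

$$
\frac{M_n(\rho)}{\rho^2}\le CH_++\frac12\frac{M_n(6\rho)}{(6\rho)^2}.
$$

Iterate until the radius exceeds 1. ∎

### C. Removing atoms without breaking pairs

Separating two atoms in contact costs infinite energy. We therefore need a partition that keeps them together. Fix $n\in\{3,n_0\}$ and put $d(\mathbf x)=\min\{1,D_n(\mathbf x)\}$ and $d_i=d(\mathbf x_i)$. Let $\zeta(\mathbf x)$ be a function, possibly depending symmetrically on the atomic positions, with Lipschitz constant 1 in $\mathbf x$ and in those positions.

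**Lemma 3.** *There is a partition $\chi_S$, indexed by sets $S$ of atoms, with the following properties. The set $S$ contains all atoms with $\zeta(\mathbf x_i)\le-d_i/2$ and none with $\zeta(\mathbf x_i)\ge d_i/2$. It never separates atoms in contact. Moreover,*

$$
\mathcal L\le C\sum_{i:\ |\zeta(\mathbf x_i)|\le d_i/2}d_i^{-2}. \tag{9}
$$

*Proof.* Put $z_i=\zeta(\mathbf x_i)/d_i$ and $d_{ij}=\min(d_i,d_j)/100n$. Make two kinds of independent random choice, with angles that interpolate linearly in each variable.

- Atom $i$ is marked with certainty if $z_i\le-1/8$, and never if $z_i\ge0$.
- Atoms $i,j$ are linked with certainty if $r_{ij}\le d_{ij}/2$ and $|z_i|,|z_j|\le1/4$. They are never linked if $r_{ij}\ge d_{ij}$, or if $|z_i|$ or $|z_j|$ is at least $1/2$.

Let $S$ be the union of the linked components that contain a marked atom.

Since $d$ is Lipschitz, a chain of at most $n$ links from atom $i$ stays within $d_i/50$ of it. That ball holds fewer than $n$ atoms, so it contains the whole component. Thus $z$ varies by less than $1/20$ on a component, and $z<1/20$ on $S$.

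Now let $r_{ij}\le d_{ij}/2$. If $|z_i|,|z_j|\le1/4$, the two atoms are linked. Otherwise they are both marked, or both have $z>1/5$. In every case they are on the same side.

Each atom with $|z_i|\le1/2$ has at most $n$ varying angles, with gradients at most $C/d_i$. This proves Eq. (9). Summing the probabilities of outcomes with the same $S$ defines $\chi_S^2$ and does not increase $\mathcal L$. ∎

The state $\chi_S\psi$ is antisymmetric within $S$ and within its complement, and has no contact between the two sets. Its energy is therefore the sum of the energies of two separate Fermi systems.

By Eq. (6) and a free Fermi sea trial state, $|E_1|\le CN$, also at twice the density. Since $E_1$ is convex in $N$, the chemical potential obeys $|\mu|\le C$. The minimizing state is a mixture of ground states $\Psi$ of $\mathcal K=H_1-\mu N$, with common eigenvalue $E\le0$. Each has $\langle H_+\rangle\le CN$ and $\langle\mathcal I\rangle\le CN$. All estimates below are linear in $N$, so it suffices to treat one such $\Psi$.

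Let $N_{\mathbf y}(\rho)$ be the number of atoms within $\rho$ of $\mathbf y$.

**Lemma 4.** *For every $\mathbf y$ and $\rho\le1/2$,*

$$
\mathcal K-E\ \ge\ c\rho^{-2}N_{\mathbf y}(\rho)\,\mathbb 1\{N_{\mathbf y}(\rho)\ge n_0\}-C. \tag{10}
$$

*Proof.* Apply Lemma 3 with $n=n_0$ and $\zeta=|\mathbf x-\mathbf y|-\ell$, where $\ell\ge3$. By Lemma 2 and a logarithmic cutoff, it suffices to treat states that vanish near points where $n_0$ atoms coincide. On their support the partition is Lipschitz.

The atoms outside $S$ have energy at least $E$. Hence

$$
(\mathcal K-E)[\psi]\ge\sum_S\mathcal K_S[\chi_S\psi]-\langle\mathcal L\rangle .
$$

Multiplying Lemma 2 by the radius and summing over dyadic radii gives $\sum_i1/d_i\le CH_+$. With Eq. (6), for any $\rho_1\le1$,

$$
\mathcal K_S\ge c\Big[\sum_{i\in S}\frac1{d_i^S}+\frac{M^S_{n_0}(2\rho)}{\rho^2}+\frac{M^S_{n_0}(\rho_1)}{\rho_1^2}\Big]-C|S| .
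$$

The superscript means that only atoms of $S$ are counted. Since $S$ lies within $\ell+1$ of $\mathbf y$, we have $|S|\le M^S_{n_0}(\rho_1)+C(\ell/\rho_1)^3$. For a small fixed $\rho_1$, the last two terms of the display are together at least $-C\ell^3$. The second term supplies the first term of Eq. (10).

Now let $\ell-3$ be exponentially distributed with mean $\Lambda\ge1$. Averaging Eq. (9) over $\ell$ gives

$$
\overline{\mathcal L}\le\frac C\Lambda\sum_i\frac{{\rm Prob}\{\ell>|\mathbf x_i-\mathbf y|+2\}}{d_i}.
$$

When $\ell>|\mathbf x_i-\mathbf y|+2$, atom $i$ belongs to $S$ and $d_i^S=d_i$. For a large fixed $\Lambda$, the term $c\sum1/d_i^S$ therefore absorbs $\overline{\mathcal L}$. The mean of $\ell^3$ is a constant. ∎

The constant $-C$ in Eq. (10) is not extensive. This is what makes the following estimates uniform in $V$.

### D. Close triples

The relation between short-distance exponents and trapped few-body energies is known [16,18]. We need a bound that also controls clusters of every larger size. We obtain it with Agmon-type weights [19].

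**Lemma 5.** *There is $0<\delta<1$ such that $\langle M_3(\rho)\rangle\le C\rho^{5+\delta}N$ in the state $\Psi$.*

*Proof.* We begin with large clusters. For $n\ge n_0$, let $F$ equal 1 for $D_n(\mathbf y)\le\rho$ and 0 for $D_n(\mathbf y)\ge2\rho$. Equations (5) and (10) give

$$
\big\langle N_{\mathbf y}(\rho)\,\mathbb 1\{D_n(\mathbf y)<\rho\}\big\rangle\le C\,{\rm Prob}\{D_n(\mathbf y)<2\rho\}, \tag{11}
$$

with $C$ independent of $n$. The left side is at least $n\,{\rm Prob}\{D_n<\rho\}$. Fix $n=n_1\ge2^9C$ and iterate. Since $\int d^3y\,{\rm Prob}\{D_1(\mathbf y)<1\}\le CN$, we obtain

$$
\int d^3y\,{\rm Prob}\{D_{n_1}(\mathbf y)<\rho\}\le C\rho^9N. \tag{12}
$$

Choose $\beta=8+\delta<9$ smaller than $2\tau_n$ for all $3\le n<n_1$. We show by downward induction that

$$
\int d^3y\,\big\langle D_n(\mathbf y)^{-\beta}\,\mathbb 1\{D_n<1\}\big\rangle\le CN,\qquad 3\le n\le n_1. \tag{13}
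$$

The case $n=n_1$ follows from Eq. (12). For $n<n_1$, put $r_n^2=\sum_{j\le n}D_j(\mathbf y)^2$, $\tilde r=\max(r_n,\eta)$ with $\eta$ small, and $\gamma=\beta/2-1<\tau_n-1$. Take

$$
F=\tilde r^{-\gamma}\,\theta_1(r_n)\,\theta_2(D_{n+1}/\tilde r).
$$

Here $\theta_1$ cuts off at a small fixed radius, and $\theta_2$ rises from 0 to 1 as its argument goes from 2 to 3.

On the support of $F$, the $n$ nearest atoms are separated from all others, whose energy is at least $E$. Equations (5), (6) and (8) give

$$
\left[(1-\epsilon)(\tau_n-1)^2-(1+\epsilon)\gamma^2\right]\Big\langle\frac{F^2}{r_n^2}\Big\rangle
\le C\langle F^2\rangle+C\big\langle D_{n+1}^{-\beta}\mathbb 1\{D_{n+1}<1\}\big\rangle+C\,{\rm Prob}\{D_1<1\}.
$$

The last two terms come from $\nabla\theta_2$ and $\nabla\theta_1$. Fix $\epsilon$ so that the bracket is positive. A small enough cutoff radius then lets the left side absorb $C\langle F^2\rangle$.

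Let $\eta\to0$ and integrate over $\mathbf y$. This bounds the part of Eq. (13) where $\theta_1\theta_2=1$. Elsewhere either $D_n\ge c$ or $D_n\ge cD_{n+1}$, and the induction hypothesis applies.

Finally,

$$
M_3(\rho)\le C\rho^{-3}\int d^3y\,N_{\mathbf y}(2\rho)\,\mathbb 1\{D_3(\mathbf y)<2\rho\}.
$$

Use Eq. (13) where $N_{\mathbf y}<n_1$, and Eqs. (11) and (12) otherwise. ∎

### E. Shape of a close pair

Single out two atoms, with center $\mathbf Y$, total momentum $\mathbf Q$ and separation $\mathbf r$. Put $W=r\Psi$, so that the relative measure is $dr\,d\Omega$. The norm $\|\cdot\|_\rho$ is taken over $r<\rho$ and all other variables, with its square summed over pairs. Throughout, $\rho$ is below a small constant.

Call the pair *isolated* if $r<2\rho$ and no other atom is within $4\rho$ of $\mathbf Y$. Each atom belongs to at most one isolated pair. On functions supported on such configurations, $\mathcal K-E$ is the form

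$$
\mathcal E[W]=2\|(-i\nabla_{\mathbf r}+\boldsymbol{\mathcal A})W\|^2-\frac2a\|u(0)\|^2+\big\langle W,(\tfrac12Q^2+\mathcal K'-E+\mathcal S)W\big\rangle. \tag{14}
$$

Here $\mathcal K'\ge E$ belongs to the other atoms, $\boldsymbol{\mathcal A}=(\mathbf A_1-\mathbf A_2)/4$, and

$$
\mathcal S=\tfrac12(\mathbf A_1+\mathbf A_2)\cdot\mathbf Q+\mathbf h\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)-2\boldsymbol{\mathcal A}^2-2\mu .
$$

The operator $\mathcal S$ acts on the singlet as a number $s_0$. We use Eq. (14) to define $\mathcal E$ on all functions. The form $\mathcal E+C$ is positive and controls $\|\nabla_{\mathbf r}W\|^2+\|\mathbf QW\|^2+\|W\|^2$.

Let $F$ be supported on isolated configurations, with $|F|\le1$ and $|\nabla F|\le C/\rho$. By Eq. (5), $(\mathcal E+C)[FW]$ is at most $C/\rho^2$ times the mean number of pairs in the support of $F$. If a third atom is within $C\rho$ throughout that support, Lemma 5 gives

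$$
(\mathcal E+C)[FW]\le C\rho^{3+\delta}N. \tag{15}
$$

Let $\Theta_\rho$ rise from 0 to 1 as the distance from $\mathbf Y$ to the nearest other atom goes from $8\rho$ to $9\rho$. Put $W_\rho=\Theta_\rho W$. Equation (15) controls $W_{\rho/2}-W_\rho$. Summing over dyadic scales gives $\|\nabla_{\mathbf r}W_\rho\|_\rho^2\le CN$. It follows that

$$
\|W_\rho\|_\rho^2\le C\rho N,\qquad \|W_{\rho}^\perp\|_\rho^2\le C\rho^2N,\qquad \|\mathbf QW_\rho\|_\rho^2\le CN/\rho, \tag{16}
$$

where $\perp$ denotes the part orthogonal to the singlet $s$ wave. That part has zero mean on every sphere, which gives the second bound. The first uses $\langle\mathcal I\rangle\le CN$ in addition. The third follows from Eq. (5), the first bound at $2\rho$, and Lemma 5.

We now pass to the radial gauge, $W=\mathcal U\widetilde W$ with $\mathcal U=e^{-i\mathbf r\cdot\boldsymbol{\mathcal A}}$. The transformed potential $\widetilde{\boldsymbol{\mathcal A}}$ is smooth and obeys $\mathbf r\cdot\widetilde{\boldsymbol{\mathcal A}}=0$. Hence both it and its divergence vanish at $\mathbf r=0$. The bounds (16) hold in this gauge as well.

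From now on $u$ is the singlet $s$-wave part of $\widetilde W$, which leaves $u(0)$ unchanged. For a singlet $s$-wave function $\phi$, integration by parts on spheres gives

$$
\mathcal E(\phi,\widetilde W)=2\langle\phi',u'\rangle-\frac2a\langle\phi(0),u(0)\rangle+\langle\phi,Zu\rangle+\langle\mathcal R\phi,\widetilde W\rangle, \tag{17}
$$

where

$$
Z=\tfrac12Q^2+\mathcal K'-E+s_0\ge-C,\qquad
\mathcal R=-2i\nabla\!\cdot\!\widetilde{\boldsymbol{\mathcal A}}+2\widetilde{\boldsymbol{\mathcal A}}^2+\mathcal U^\dagger\mathcal S\,\mathcal U-\mathcal S .
$$

The remainder $\mathcal R$ is a smooth matrix function of $\mathbf r$. It is at most linear in $\mathbf Q$ and vanishes at $\mathbf r=0$.

**Lemma 6.** *For $\widetilde W_\rho$, the function $v=u'+u/a$ satisfies $G(\rho)\equiv\|v\|_\rho^2\le C\rho^3N$.*

*Proof.* We compare with a solution of the homogeneous equation, as in Campanato's method [20]. Let $\phi$ vanish for $r\ge\rho$, and put $\|\phi\|_*^2=\|\phi'\|^2+\langle\phi,(Z+C)\phi\rangle$.

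The part of $\mathcal R$ linear in $\mathbf r$ does not connect two $s$ waves. By Eq. (16),

$$
|\langle\mathcal R\phi,\widetilde W_\rho\rangle|\le C\|\phi\|_*\big(\rho\|\widetilde W_\rho^\perp\|_\rho+\rho^2\|\widetilde W_\rho\|_\rho\big)\le C\rho^2\sqrt N\,\|\phi\|_* .
$$

To bound the left side of Eq. (17), take cutoffs $\Theta'$ and $\Theta''$ like $\Theta_\rho$, but rising on $[6\rho,7\rho]$ and $[4\rho,5\rho]$. The Schrödinger equation gives $\mathcal E(\Theta'\phi,\Theta''\widetilde W)=0$. By locality,

$$
\mathcal E(\phi,\widetilde W_\rho)=\mathcal E\big(\Theta'\phi,(\Theta_\rho-\Theta'')\widetilde W\big).
$$

The second argument may be cut off between $r=\rho$ and $2\rho$, and then obeys Eq. (15). The first obeys $(\mathcal E+C)[\Theta'\phi]\le C\|\phi\|_*^2$, by Eq. (5) and $\|\phi\|\le\rho\|\phi'\|$. The Cauchy–Schwarz inequality bounds the result by $C(\rho^{3+\delta}N)^{1/2}\|\phi\|_*$.

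For small $\rho$, the first three terms of Eq. (17) define a coercive form in the norm $\|\cdot\|_*$. We can therefore write $u=u_h+u_p$, where $\|u_p\|_*^2\le C\rho^{3+\delta}N$ and

$$
2u_h''=Zu_h,\qquad u_h'(0)+u_h(0)/a=0 .
$$

In the spectral representation of $Z$, the function $v_h=u_h'+u_h/a$ is proportional to $\sinh(r\sqrt{z/2})$. For $z\ge0$, the ratio $|v_h|/r$ is nondecreasing. For $-C\le z<0$, it varies by a factor at most $1+C\rho^2$. Thus

$$
\|v_h\|_{\rho/2}^2\le\tfrac18(1+C\rho^2)\|v_h\|_\rho^2 .
$$

Using Eq. (15) once more to replace $\Theta_\rho$ by $\Theta_{\rho/2}$, we find

$$
\left[\frac{G(\rho/2)}{(\rho/2)^3}\right]^{1/2}\le(1+C\rho^2)\left[\frac{G(\rho)}{\rho^3}\right]^{1/2}+C\rho^{\delta/2}\sqrt N .
$$

Both corrections are summable over dyadic scales. ∎

## IV. RESULTS AND DISCUSSIONS

### A. Equivalence of the two models

**Theorem 1.** *There is an absolute constant $C$ such that, for every $g$, density, scattering length, linear SO coupling and Zeeman field, and all sufficiently large $V$,*

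$$
|E_2-E_1|\le CNk_0^2\min\{1,R_*k_0\}.
$$

*Proof.* Equation (4) with a large negative $\mu$, together with Eq. (6), gives $E_2\ge-CN$. A free Fermi sea gives $E_2\le CN$. It remains to treat small $R_*$.

*Lower bound.* Use the single-channel chemical potential in Eq. (4). If $\mu\le0$, then $H_1(1/a+\mu R_*)\ge H_1(1/a)$, so $E_2\ge E_1$. If $\mu>0$, put $\vartheta=\mu R_*$ and write

$$
H_1(1/a+\vartheta)=(1-\vartheta)H_1(1/a)+\vartheta H_1(1/a+1).
$$

Equation (6) and $E\le0$ give $E_2-\mu N\ge E-C\vartheta N$. Hence $E_2\ge E_1-CR_*N$.

*Upper bound, step 1: delete the triples.* Set $\rho=R_*^{1/3}$. Apply Lemma 3 to $\Psi$ with $n=3$ and $\zeta=d-30\rho$, and trace out the atoms in $S$. Lemma 5 gives

$$
\langle\mathcal L\rangle+\langle|S|\rangle\le C\rho^{3+\delta}N .
$$

The deleted atoms have energy at least $-C|S|$. The energy thus rises by at most $C\rho^{3+\delta}N$. Every remaining atom is at least $20\rho$ from its second neighbor.

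*Step 2: add a molecular component to one pair.* Let $e(r)=e^{-r/a}$. Let $\theta(r)$ fall smoothly from 1 at $r\le\rho/2$ to 0 at $r\ge\rho$. Define

$$
\omega=\int\theta e^2dr,\qquad \bar u=\frac1\omega\int\theta e\,u\,dr,\qquad \sigma=\frac{R_*}\omega=O(\rho^2).
$$

In the radial gauge, leave $\widetilde W^\perp$ unchanged and replace $u$ by

$$
\hat u=Tu=u-\theta(u-\bar ue)-\sigma\theta\bar ue .
$$

Attach the molecular amplitude $\sqrt{R_*}\,\hat u(0)=\sqrt{R_*}(1-\sigma)\bar u$, as the two-channel contact condition requires.

The operator $T$ is self-adjoint and satisfies

$$
0\le T\le1,\qquad \langle u,(1-T)u\rangle=\int\theta|u-\bar ue|^2dr+R_*|\bar u|^2 .
$$

The norm lost by the open channel, $\|u\|^2-\|\hat u\|^2$, lies between this quantity and twice this quantity. It is therefore at least the norm of the molecular component. We complete the map to an isometry by a third outcome, in which the pair is deleted.

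Since $(u/e)'=v/e$, the Poincaré inequality gives $\|u-\bar ue\|_\rho\le C\rho\|v\|_\rho$. Put

$$
B=\|v\|_\rho^2+\rho^2\|W\|_\rho^2+\rho^4\|\mathbf QW\|_\rho^2 .
$$

Then

$$
\|\hat u'+\hat u/a\|_\rho^2\le CB,\qquad \|\hat u-u\|^2\le C\rho^2B,\qquad \|u\|^2-\|\hat u\|^2\le CB .
$$

These bounds control the change of each term in the pair energy, read from Eq. (17) with $\mu=0$.

- The radial energy equals $2\|v\|_\rho^2-2\|u\|_\rho^2/a^2$, up to an unchanged boundary term at $r=\rho$. It rises by at most $CB$.
- The term $s_0\|u\|^2$ changes by at most $CB$.
- The terms with $\mathcal R$ change by at most $C\rho\|\hat u-u\|\,\|(1+|\mathbf Q|)W\|_\rho\le CB$.
- The isometry commutes with $Q^2/2$ and with the energy of the other atoms. Dropping $Q^2/2$ for a deleted pair, or using a smaller molecular dispersion, only lowers the energy.

The energy cost and the deletion probability are thus both at most $CB$.

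*Step 3: treat all pairs together.* After step 1, the pairs with $r<2\rho$ are disjoint and far from all other atoms. Our map changes a separation only within $r<\rho$, at fixed $\mathbf Y$. It therefore preserves the list of these pairs and is the identity at the boundary $r=2\rho$. The maps for different pairs act on different variables. Their product is an isometry, its output obeys the two-channel contact conditions, and the energy changes add.

It remains to sum $B$ over the retained pairs in the states $\chi_S\Psi$. Split each state with $\Theta_{8\rho}$ and $1-\Theta_{8\rho}$.

On the support of $\Theta_{8\rho}$, no $\chi_S$ depends on the coordinates of the pair. Lemma 6 and Eq. (16) bound this part by $C\rho^3N$.

On the other part, the pair is isolated and a third atom is within $72\rho$. Use $B\le C(\|\nabla_{\mathbf r}W\|_\rho^2+\|\mathbf QW\|_\rho^2+\|W\|_\rho^2)$ and the product rule. Derivatives of $\chi_S$ contribute at most $C\langle\mathcal L\rangle$, and Eq. (15) bounds the rest. This part is at most $C\rho^{3+\delta}N$.

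Since $\rho^3=R_*$, we have a two-channel state with energy at most $E_1+CR_*N$. It has lost at most $CR_*N$ atoms on average. Mixing in a free Fermi sea of twice the density, with weight $O(R_*)$, restores the atom number at a further cost $CR_*N$. ∎

### B. Critical channel coupling

We now specialize to the setting of Ref. [5]: Rashba coupling, $1/a=0$ and $\mathbf h=0$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for $k_F\le c\lambda$, every $g$ and all sufficiently large $V$,*

$$
c\min\{1,R_*\lambda\}\le\frac{E_2-E_1}{N\lambda^2}\le C\min\{1,R_*\lambda\}.
$$

*Proof.* Set $\lambda=1$. Only the left inequality needs proof.

The rashbon on resonance has energy $-\kappa^2$ per atom, where ${\rm artanh}(1/2\kappa)=2\kappa$ [2,8]. This gives $\kappa^2=0.3598\ldots$. Placing rashbons in disjoint large boxes gives $E_1\le-0.35N$ at some fixed small density. Convexity and $E_1\ge-CN$ then give $E_1/N\le\mu\le-0.32$ at all sufficiently lower densities.

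We next show that $H_1(-x_0)\ge-0.3N$ for some constant $x_0>0$. Let $\Pi$ project on $|\mathbf k|<4$. Split off the one-body term $\Pi(k^2+k_x\sigma_x+k_y\sigma_y)-1/20$, which is at least $-0.3$. What remains is the average of two interacting Hamiltonians with dispersions

$$
(1-\Pi)(k^2+2k_\alpha\sigma_\alpha)+1/20,\qquad \alpha=x,y .
$$

For each, $\int d^3k\,(1/2t-1/2k^2)$ is finite under symmetric integration. Both are therefore nonnegative for large $x_0$, by Lemma 1.

Put $\vartheta=\min\{1,0.3R_*/x_0\}$ and $\mu'=(1-\vartheta)\mu-0.3\vartheta$. Then $\mu'R_*\le-\vartheta x_0$, and Eq. (4) gives

$$
H_2-\mu'N\ge(1-\vartheta)\big[H_1(0)-\mu N_f\big]+\vartheta\big[H_1(-x_0)+0.3N_f\big]\ge(1-\vartheta)E .
$$

Hence $E_2\ge(1-\vartheta)E_1-0.3\vartheta N\ge E_1+0.02\,\vartheta N$. ∎

The dimensionless coupling of Ref. [5] is $g_0=g/\sqrt{k_F}$, so that $k_FR_*=16\pi/g_0^2$. Define $g_c$ as the value of $g_0$ above which $|E_2-E_1|\le\epsilon Nk_0^2$, for a small tolerance $\epsilon$. The two theorems give

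$$
g_c^2\le\frac C\epsilon\max\Big\{1,\frac\lambda{k_F}\Big\}\quad\text{at all densities},\qquad
g_c^2\ge\frac c\epsilon\,\frac\lambda{k_F}\quad\text{for }k_F\le c\lambda .
$$

The tightening of the broad resonance condition found in Ref. [5] is thus a property of the exact ground state. At strong SO coupling, the usual condition $k_FR_*\ll1$ is replaced by $\lambda R_*\ll1$, which is both necessary and sufficient.

## V. EXPERIMENTAL RELEVANCE

Optical molecular spectroscopy measures the molecular fraction $Z_m=2N_b/N$, where $N_b$ is the number of closed-channel molecules [21]. In mean-field theory $g^2N_b/V$ is the squared pairing gap, so it is the natural exact counterpart of the quantity compared in Ref. [5].

The Hellmann–Feynman theorem gives $\partial E_2/\partial(1/a)=-2N_b/R_*$ [12] and $\partial E_1/\partial(1/a)=-2\langle\mathcal I\rangle$. Both energies are concave in $1/a$. Applying Theorem 1 to their difference quotients gives, for $0<\eta\le k_0$,

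$$
\langle\mathcal I\rangle_{1/a-\eta}-\frac{CR_*k_0^3N}{\eta}\ \le\ \frac{N_b}{R_*}\ \le\ \langle\mathcal I\rangle_{1/a+\eta}+\frac{CR_*k_0^3N}{\eta}.
$$

The averages refer to the single-channel ground state at the indicated inverse scattering length.

Taking $\eta=k_0$ gives $Z_m\le CR_*k_0$ at every density. Wherever the single-channel contact is Lipschitz in $1/a$, the choice $\eta=k_0\sqrt{R_*k_0}$ shows that it determines $Z_m$ up to an error $O[(R_*k_0)^{3/2}]$.

The couplings quoted in Ref. [5] correspond to $k_FR_*\simeq0.02$ for $^{40}$K and $1.4\times10^{-4}$ for $^6$Li. At $\lambda=3k_F$, the small parameter for $^{40}$K is $\lambda R_*\simeq0.06$. The mean-field deviation of about 5% reported there is consistent with an effect of first order in this parameter. We have not evaluated our constants, so the theorems fix the scaling of $g_c$ but not its numerical prefactor.

## VI. SUMMARY

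We have shown that the single-channel model reproduces the exact two-channel ground-state energy with an error at most linear in $R_*k_0$. The bound is uniform in the volume and holds throughout the BEC-BCS crossover, for any linear SO coupling and Zeeman field. It is attained, up to a constant, by the strongly Rashba-coupled gas on resonance, where $g_c^2$ is of order $\lambda/k_F$.

The results concern equal masses at zero temperature, without background scattering. Equal masses are essential to Lemma 1. Extending the bound to finite temperature and to nonzero background scattering, and finding its best constant, remain open.
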